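\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Three blocks pave a Hermitian matrix off a negligible set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many blocks are needed to pave a zero diagonal Hermitian
matrix non-trivially, uniformly in the dimension, when a negligible set of
indices may be set aside. The answer is three. The exceptional set can be
given arbitrarily small mass for any prescribed probability measure, and the
compression of the matrix to it can be made arbitrarily small. With two
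blocks, a fixed proportion of the mass may have to be left out. For arbitrary
complex matrices, four blocks and a negligible set suffice. In particular,
all zero diagonal matrices are uniformly $5$ pavable.

Interlacing polynomials control one end of the spectrum, and combining two
such pavings by intersection squares the number of blocks. Our main tool is a
determinant maximization that merges the two pavings into three blocks.
\end{abstract}

\maketitle

\section{Introduction}

In 1959, Kadison and Singer \cite{KS} asked whether every pure state on the
diagonal of $\mathcal B(\ell^2)$ has only one extension to a state on the
whole algebra. Anderson \cite{And} reduced this to a statement about
finite matrices, which Marcus, Spielman and Srivastava (MSS) proved in
\cite{MSS}. We are concerned here with the smallest number of blocks for
which that statement has any content.

For $A\in M_n(\C)$ and $S\subset[n]$, let $A(S)$ be the principal submatrix
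with rows and columns in $S$. A contraction is a matrix of norm at most one,
and PSD stands for positive semidefinite. We call a class of contractions
\emph{$r$ pavable} if there is an $\eta>0$ such that each of its members, of
whatever size, admits a partition $[n]=X_1\amalg\dots\amalg X_r$ with
$\|A(X_k)\|\le 1-\eta$ for all $k$.

\begin{question}[The paving number]\label{Q}
What is the least $r$ for which the zero diagonal Hermitian contractions are
$r$ pavable? What is it for all zero diagonal contractions?
\end{question}

Two kinds of bound are available.
\begin{enumerate}
\item Casazza, Edidin, Kalra and Paulsen \cite{CEKP} showed that $r=2$ fails,
already for Hermitian matrices. The next case, $r=3$, was studied for small
matrices by Weiss and Zarikian \cite{WZ}.
\item MSS obtained $r=12^2$ for Hermitian matrices, and Leake and
Ravichandran \cite{LR} lowered this to $4^2$, the best published bound we know
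of. The squares come from intersecting a paving for the top of the spectrum
with a paving for the bottom. For complex matrices, the multi-paving theorem
of Ravichandran and Srivastava \cite{RS} gives a few hundred blocks.
\end{enumerate}

Our main theorem says that three blocks do all of the work, apart from a set
that is as small as we like in both norm and measure.

\begin{theorem}\label{main}
For every $\delta>0$ there is an $\eta>0$ with the following property. Let
$A\in M_n(\C)$ be a zero diagonal Hermitian contraction and let $\mu$ be a
probability measure on $[n]$. Then there is a partition
$[n]=X_1\amalg X_2\amalg X_3\amalg W$ such that
\[
\|A(X_k)\|\le 1-\eta\quad(k\in[3]),\qquad \|A(W)\|\le\delta,\qquad
\mu(W)\le\delta .
\]
\end{theorem}

Since $\mu$ is arbitrary, the minimax theorem turns this into a random
partition in which each individual index falls in $W$ with probability at
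most $\delta$. The number three cannot be lowered.

\begin{theorem}\label{lower}
For all $\eta,\delta>0$ there are a zero diagonal Hermitian contraction $A$
and a probability measure $\mu$ such that
\[
\|A(S)\|\le 1-\eta\quad\Longrightarrow\quad \mu(S)<\frac{22}{45}+\delta .
\]
In particular, Theorem \ref{main} is false with two blocks in place of three,
even if we ask of $W$ only that $\mu(W)\le 1/50$.
\end{theorem}

Dropping the Hermitian hypothesis costs at most one more block.

\begin{theorem}\label{complex}
Theorem \ref{main} holds for all zero diagonal contractions $A\in M_n(\C)$,
with four blocks $X_1,\dots,X_4$ in place of three.
\end{theorem}

Taking $\delta=1/2$ and counting $W$ as a block gives the following.

\begin{corollary}
The zero diagonal contractions are $5$ pavable, and the Hermitian ones are
$4$ pavable.
\end{corollary}

We do not prove that $W$ can be taken to be empty, so Question \ref{Q} is
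settled here only up to a negligible set, and only in the Hermitian case. The
remaining difficulty is described in the last section.

Here is an outline of the proof of Theorem \ref{main}. We may assume that
$A=2P-I$ for a projection $P$ with diagonal $1/2$. Section \ref{barrier}
prepares two partitions into three sets, one for each end of the spectrum. We
get them by adding a second order term to the barrier function used in
\cite{LR}. The central step is Section \ref{rescale}. There we use the two
partitions to rescale the coordinates in three ways, so that every diagonal
entry of the projection is close to $1$ in one rescaling and close to $0$ in
the cyclically next one. This sorts the indices into three classes, on which
the obstruction to paving is a matrix with very small diagonal. In Section
\ref{thin}, deleting a sparse set removes that obstruction. Theorem
\ref{lower} is proved by an explicit construction in Section \ref{two}.

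The central step has qualitative relatives in matroid theory. These are the
linking theorem of Kundu and Lawler \cite{KL}, and the theorem of Aharoni,
Berger and Ziv \cite{ABZ} that a set covered by two independent sets in each
of two matroids is covered by three common independent sets. Neither result
gives spectral bounds, and we do not use them.

\section{A second order barrier function}\label{barrier}

Let $\chi_3[P]$ be the sum, over all ordered partitions
$[n]=X_1\amalg X_2\amalg X_3$, of the characteristic polynomials of
$P(X_1)\oplus P(X_2)\oplus P(X_3)$. Write
$Z=\operatorname{diag}(z_1,\dots,z_n)$. We start from the following result.

\begin{theorem}[Leake--Ravichandran \cite{LR}]\label{LRthm}
Let $P\in M_n(\C)$ be Hermitian. Then
\[
\chi_3[P](x)=2^{-n}\,\partial_1^2\cdots\partial_n^2\det(Z-P)^3\big|_{Z=xI}.
\]
This polynomial is real rooted, and for some partition all the eigenvalues of
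the three blocks are at most its largest root.
\end{theorem}

A real polynomial $p$ is \emph{real stable} if it has no zero with all
coordinates in the open upper half plane. A point $x$ is \emph{above the
roots} of $p$ if $p>0$ on $x+[0,\infty)^n$. We use three standard facts; see
\cite[Sections 3 and 5]{MSS}.
\begin{enumerate}
\item[(S1)] Nonzero partial derivatives and nonzero real specializations of a
real stable $p$ are real stable. A point above the roots of $p$ is above the
roots of its nonzero partial derivatives.
\item[(S2)] If $x$ is above the roots of $p$, and $p$ has no zero on the
segment from $x$ to $y$, then $y$ is above the roots of $p$. Indeed, by (S1)
and Taylor's formula, the points of the segment that are above the roots form
an open and closed subset of it.
\item[(S3)] A real stable polynomial in two variables has the form
$\pm\det(aB_1+bB_2+B_0)$, with $B_0$ Hermitian, $B_1,B_2$ PSD and $B_1+B_2$
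positive definite. This consequence of the Helton--Vinnikov theorem is due to
Borcea and Br\"and\'en \cite{BB}.
\end{enumerate}

\begin{definition}
Let $\phi(t)=t+\frac43t^2$ and $\beta=2.51$. Suppose that $0$ is above the
roots of a real stable polynomial $p$, and write
$p(te_i)=p(0)\prod_k(1+q_kt)$ with $q_k\ge0$. We put
\[
\Psi^i_p=\sum_k\phi(q_k)
=\Big(\partial_i\log p-\frac43\,\partial_i^2\log p\Big)(0).
\]
\end{definition}

The first term is the usual barrier function. The second one prevents the
$q_k$ from spreading apart. We need one numerical inequality.

\begin{lemma}\label{num}
Let $q_1,q_2,q_3>0$ satisfy $\sum\phi(q_k)\le\beta$. Put $a_k=1/q_k$ and
$s=a_1+a_2+a_3-3$. Then $s\ge\max a_k$. Moreover, with $\rho_k=a_k/s$,
\[
\phi\Big(\sum_k\rho_km_k\Big)\le\sum_k\phi(m_k)
\]
whenever $m_1,m_2,m_3\ge0$ and $\sum\phi(m_k)\le\beta$.
\end{lemma}

\begin{proof}
Assume $a_1\ge a_2\ge a_3$, and let $\Delta=a_2+a_3-3=s-a_1$. Both
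$2\phi(2/3)$ and $3\phi(1.505/3)$ exceed $\beta$, so convexity gives
$q_2+q_3\le4/3$ and $\sum q_k\le1.505$. The first of these says that
$a_3\ge 3a_2/(4a_2-3)$, or
\begin{equation}\label{Delta}
\Delta\ge\frac{(2a_2-3)^2}{4a_2-3}\ge0 .
\end{equation}
Hence $s\ge a_1$. We claim that
\begin{equation}\label{key}
\sum_k(4a_k-s)_+^2\le 9s^2 .
\end{equation}

Suppose first that $s\ge6$. We have
$9s^2-(4a_1-s)^2=8\Delta(3a_1+\Delta)$. If $a_3\le3/2$, the terms $k=2,3$ of
\eqref{key} add up to at most $4(2a_2-3)^2\le16a_1\Delta$, by \eqref{Delta}.
If $a_3>3/2$, they add up to at most $(4\Delta)^2\le8\Delta(2a_1+\Delta)$.
Either way \eqref{key} holds.

Now suppose that $s<6$. We prove the stronger bound
$\sum(4a_k-s)^2\le9s^2$, which involves only the elementary symmetric
functions $e_1,e_2$ of the $a_k$. Let $(a,b,b)$, with $a\ge b$, be the triple
with the same $e_1$ and $e_2$. Then $a\ge a_1$ and $b\ge a_3>0$, and
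$ab^2-e_3=\prod(a-a_k)\ge0$. The quantities $\sum q_k=e_2/e_3$ and
$\sum q_k^2=(e_2^2-2e_1e_3)/e_3^2$ decrease as $e_3$ increases to $ab^2$. The
new triple therefore satisfies the hypothesis, and we may replace the old one
by it. Now $\Delta=2b-3$ and $1.9<a<6$, and the desired bound reads
\begin{equation}\label{ab}
(6-a)^2\le\Delta\,(14a-12+3\Delta).
\end{equation}
Since $\phi(1/6)+2\phi(1/1.55)>\beta$, we have $\Delta>0.1$. This gives
\eqref{ab} when $a\ge4$. When $a<4$, the inequality $1/a+2/b\le1.505$ gives
\[
\Delta\ge\frac{6-1.03a}{3.01a-2}\ge0.9\,\frac{6-a}{3a-2},\qquad
s\ge\frac9{1.505}-3>2.98 .
\]
Thus $14a-12+3\Delta=11a-12+3s\ge11a-3.1$, and it is enough to check that
$(6-a)(3a-2)\le0.9(11a-3.1)$. This is the inequality
$3a^2-10.1a+9.21\ge0$, whose discriminant is negative. We have proved
\eqref{key}.

Let $t=\sum\rho_km_k$ and $1\le\nu\le4$. Since $\rho_k\le1$, convexity in
$\nu$ gives $(\nu\rho_k-1)_+\le\frac{\nu-1}3(4\rho_k-1)_+$. Also
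$um\le\phi(m)+\frac3{16}(u-1)_+^2$ for all $u,m\ge0$. Hence \eqref{key} yields
\[
\nu t\le\sum_k\phi(m_k)+\tfrac3{16}(\nu-1)^2 .
\]
The choice $\nu=4$ shows that $t<9/8$. We may therefore choose
$\nu=1+8t/3$, which gives $\phi(t)\le\sum\phi(m_k)$.
\end{proof}

\begin{proposition}\label{step}
Let $p$ be real stable, of degree at most three in each variable and exactly
three in $z_j$. Suppose that $0$ is above its roots and that
$\Psi^j_p\le\beta$. Then $0$ is above the roots of
$\tilde p(z)=(\partial_j^2p)(z-e_j)$. Moreover,
$\Psi^i_{\tilde p}\le\Psi^i_p$ for every $i\ne j$ with $\Psi^i_p\le\beta$.
\end{proposition}

\begin{proof}
Normalize $p(0)=1$, and write $p(te_j)=\prod_{k=1}^3(1+q_kt)$. The $q_k$ are
positive, because $\partial_j^3p(0)>0$ by (S1). In the notation of Lemma
\ref{num},
\[
\partial_j^2p(te_j)=2q_1q_2q_3\,(s+3+3t)>0\qquad(t\ge-1).
\]
The first assertion follows from (S1) and (S2).

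Apply (S3) to $p(ae_i+be_j)$. The matrix $B_0$ is positive definite, since
$B_0+t(B_1+B_2)$ is invertible for all $t\ge0$. So we may assume that
$B_0=I$. The degree bound shows that $B_1,B_2$ have rank at most three.
Factoring them, we get
\[
p(ae_i+be_j)=\det\begin{pmatrix}I+aQ_1&aC\\ bC^*&I+bQ_2\end{pmatrix},
\qquad \begin{pmatrix}Q_1&C\\ C^*&Q_2\end{pmatrix}\succeq0,
\]
with $3\times3$ blocks and $Q_2=\operatorname{diag}(q_1,q_2,q_3)$. Let
$c_1,c_2,c_3$ be the columns of $CQ_2^{-1/2}$, and set
\[
S=Q_1-\sum_kc_kc_k^*\succeq0,\qquad N=Q_2-aC^*(I+aQ_1)^{-1}C .
\]
For $a$ near $0$, Schur complements give
$p(ae_i+be_j)=\det(I+aQ_1)\det(I+bN)$, together with
\begin{align*}
\det(I+aQ_1)\det N&=\det Q_2\,\det(I+aS),\\
N^{-1}&=Q_2^{-1}+aQ_2^{-1}C^*(I+aS)^{-1}CQ_2^{-1}.
\end{align*}
The second derivative of $\det(I+bN)$ at $b=-1$ is
$2\det N\,(\tr N^{-1}-3)$. Therefore
\[
\frac{\tilde p(ae_i)}{\tilde p(0)}
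=\det(I+aS)\Big(1+a\sum_k\rho_k\,c_k^*(I+aS)^{-1}c_k\Big).
\]
Put $m_k=\|c_k\|^2$. Expanding the logarithm to second order, we find
\begin{align*}
\Psi^i_{\tilde p}&=\tr\phi(S)+\frac83\sum_k\rho_k\,c_k^*Sc_k
 +\phi\Big(\sum_k\rho_km_k\Big),\\
\Psi^i_p=\tr\phi(Q_1)&\ge\tr\phi(S)+\frac83\sum_kc_k^*Sc_k+\sum_k\phi(m_k).
\end{align*}
In particular $\sum\phi(m_k)\le\beta$, and Lemma \ref{num} compares the two
lines term by term.
\end{proof}

From now on, $\eta_0=10^{-6}$.

\begin{proposition}\label{oneside}
Let $P\in M_n(\C)$ be a PSD contraction with diagonal entries at most $1/2$.
There is a partition $[n]=S_1\amalg S_2\amalg S_3$ with
$\|P(S_k)\|\le1-\eta_0$ for each $k$.
\end{proposition}

\begin{proof}
Let $d=1.001$, $h=d-1+\eta_0$ and $p(z)=\det(dI+hZ-P)^3$. This polynomial is
real stable, and $0$ is above its roots. In the direction $i$, all three
numbers $q_k$ are equal to
\[
h\,\big[(dI-P)^{-1}\big]_{ii}\le\frac h2\Big(\frac1{d-1}+\frac1d\Big)<0.5011,
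\]
where we used the convexity of $\lambda\mapsto(d-\lambda)^{-1}$ on $[0,1]$.
Thus $\Psi^i_p\le3\phi(0.5011)<\beta$ for all $i$.

Apply Proposition \ref{step} for $j=1,\dots,n$ in turn. The degree stays
equal to three in the variables not yet treated, because $p$ contains the
monomial $(z_1\cdots z_n)^3$. At $z=(t,\dots,t)$ the final polynomial is a
positive multiple of $\chi_3[P](1-\eta_0+ht)$, and it is positive for
$t\ge0$. Theorem \ref{LRthm} finishes the proof.
\end{proof}

\section{Rescaled projections}\label{rescale}

We now merge two one-sided pavings. Let $P\in M_n(\C)$ be a projection. It is
the Gram matrix of vectors $v_1,\dots,v_n$ with $\sum v_iv_i^*=I$.

\begin{definition}
For $w\in(0,\infty)^n$, let $D_w=\operatorname{diag}(w)$, and let $P^w$ be
the orthogonal projection onto $D_w^{1/2}(\operatorname{ran}P)$. Explicitly,
\[
P^w_{ij}=\sqrt{w_iw_j}\;v_i^*L_w^{-1}v_j,\qquad L_w=\sum_iw_iv_iv_i^* .
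\]
The \emph{spread} of $w$ is $\max w/\min w$.
\end{definition}

\begin{lemma}\label{basic}
Let $w$ have spread at most $K$, and let $S\subset[n]$.
\begin{enumerate}
\item $I-P^w=(I-P)^{1/w}$.
\item Multiplying the weights on $S$ by $t>0$ multiplies $\det L_w$ by
$\det\big(I+(t-1)P^w(S)\big)$.
\item $P^w\preceq D_w^{1/2}PD_w^{1/2}/\min w$.
\item If $P^w(S)\succeq\gamma I$ with $\gamma>0$, then
$P(S)\succeq(\gamma/K)I$. If $P^w(S)\preceq(1-\gamma)I$, then
$P(S)\preceq(1-\gamma/K)I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orthogonal complement of $D_w^{1/2}(\operatorname{ran}P)$ is
$D_w^{-1/2}(\ker P)$, which gives (1). Part (2) is the identity
$\det(I+XY)=\det(I+YX)$. Part (3) follows from $L_w\succeq(\min w)I$. It
implies the first half of (4), and the second half then follows from (1).
\end{proof}

The next theorem is the heart of the paper. It has no exceptional set.
Indices $k$ are read modulo three.

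\begin{theorem}\label{link}
For every $\epsilon>0$ there is a $K$ with the following property. For every
projection $P$ with diagonal $1/2$, there are weights $w^1,w^2,w^3$ of spread
at most $K$ and a partition $[n]=T_1\amalg T_2\amalg T_3$ such that
\[
P^{w^k}_{ii}\ge1-\epsilon\quad\text{and}\quad P^{w^{k+1}}_{ii}\le\epsilon,
\qquad i\in T_k .
\]
\end{theorem}

Fix $\Lambda=\max(\eta_0^{-2},\epsilon^{-12})$. For $\theta\in\R^n$, take
$w_i=\Lambda^{\theta_i}$ and define
\[
H_i(\theta)=\log_\Lambda\frac{P^w_{ii}}{1-P^w_{ii}},\qquad
F(\theta)=\frac{\det L_w}{\sqrt{w_1\cdots w_n}} .
\]
The matrix $L_{w,i}=\sum_{j\ne i}w_jv_jv_j^*$ is invertible, because
$\|v_i\|^2=1/2$. Let $r_i=v_i^*L_{w,i}^{-1}v_i$. The rank one update formulas
give
\[
H_i(\theta)=\theta_i+\log_\Lambda r_i,\qquad
\det L_w=(1+w_ir_i)\det L_{w,i}.
\]
Since $r_i$ does not depend on $w_i$, and is non-increasing and homogeneous
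of degree $-1$ in the other weights, we get two properties.
\begin{enumerate}
\item[(H1)] $|H_i(\theta)-H_i(\theta')|\le2\|\theta-\theta'\|_\infty$.
\item[(H2)] If only $\theta_i$ varies, then $H_i-\theta_i$ is constant, and
$F$ is a constant multiple of $\Lambda^{H_i/2}+\Lambda^{-H_i/2}$.
\end{enumerate}

\begin{lemma}\label{guide}
Let $i\in S\subset[n]$.
\begin{enumerate}
\item If $P(S)\succeq\eta_0I$, $\theta_i=3$, and $\theta_j\le2$ for all
$j\notin S$, then $H_i(\theta)\ge1/2$.
\item If $P(S)\preceq(1-\eta_0)I$, $\theta_i=-3$, and $\theta_j\ge-2$ for all
$j\notin S$, then $H_i(\theta)\le-1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), there is a unit vector $f$ orthogonal to $v_j$ for all
$j\in S\setminus\{i\}$, with $|f^*v_i|^2\ge\eta_0$. By Cauchy--Schwarz,
$\eta_0\le r_i\,f^*L_{w,i}f\le r_i\Lambda^2$. Hence
$H_i\ge1+\log_\Lambda\eta_0\ge1/2$. By Lemma \ref{basic}(1), replacing
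$(P,\theta)$ with $(I-P,-\theta)$ changes the sign of $H_i$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{link}]
Proposition \ref{oneside}, applied to $I-P$ and to $P$, gives partitions
$(S^+_k)$ and $(S^-_k)$ into three sets with
\[
P(S_k^+)\succeq\eta_0I,\qquad P(S_k^-)\preceq(1-\eta_0)I .
\]
Define $\theta^1,\theta^2,\theta^3\in\R^n$ as follows. Let
$i\in S^+_a\cap S^-_b$.
\begin{itemize}
\item If $a\ne b$, put $\theta^a_i=3$ and $\theta^b_i=-3$, and let the third
value be $0$.
\item If $a=b$, pick a sign $\sigma_i$. Put $\theta^a_i=3\sigma_i$, and
$\theta^k_i=-2\sigma_i$ for both $k\ne a$.
\end{itemize}
We choose the signs so as to maximize $F(\theta^1)F(\theta^2)F(\theta^3)$.
Write $H^k_i=H_i(\theta^k)$. We claim that
\begin{equation}\label{nae}
\max_kH^k_i\ge\frac14\quad\text{and}\quad\min_kH^k_i\le-\frac14,
\qquad i\in[n].
\end{equation}

Whatever the signs, $\theta^k$ takes the value $3$ only on $S^+_k$ and the
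value $-3$ only on $S^-_k$. Its other values lie in $[-2,2]$. So Lemma
\ref{guide} gives \eqref{nae} when $a\ne b$, and it gives
$\sigma_iH^a_i\ge1/2$ when $a=b$.

In the latter case, say $\sigma_i=1$; the other sign is symmetric. Suppose
that $H^k_i>-1/4$ for both $k\ne a$, and reverse $\sigma_i$. This subtracts
$6$ from $H^a_i$, so $|H^a_i|$ drops by at most $6$. It adds $4$ to each of
the other two $H^k_i$, so each of their absolute values grows by at least
$7/2$. Altogether $\sum_k|H^k_i|$ grows by at least $1$. Since
\[
\Lambda^{|H|/2}\le\Lambda^{H/2}+\Lambda^{-H/2}\le2\Lambda^{|H|/2},
\]
(H2) shows that the product is multiplied by at least $\Lambda^{1/2}/8>1$.
This contradicts maximality, and \eqref{nae} follows.

Next, for each $k$, choose $\tau^k\in\{\pm1\}^n$ to maximize
$F(\theta^k+\tau^k/12)$. Put $\tilde\theta^k=\theta^k+\tau^k/12$ and
$\tilde H^k_i=H_i(\tilde\theta^k)$. By (H2), maximality under reversal of
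$\tau^k_i$ means that $|\tilde H^k_i|\ge|\tilde H^k_i-\tau^k_i/6|$. Hence
\[
|\tilde H^k_i|\ge\frac1{12}\qquad\text{for all }i,k .
\]
By (H1), $|\tilde H^k_i-H^k_i|\le1/6$. So \eqref{nae} implies that the three
numbers $\tilde H^1_i,\tilde H^2_i,\tilde H^3_i$ do not all have the same
sign. Reading them cyclically, there is exactly one $k$ with
$\tilde H^k_i>0>\tilde H^{k+1}_i$, and we put $i$ in $T_k$. The weights
$w^k_i=\Lambda^{\tilde\theta^k_i}$ have spread at most $K=\Lambda^7$. They
satisfy the conclusion because $\Lambda^{-1/12}\le\epsilon$.
\end{proof}

\section{Deleting a sparse set}\label{thin}

A matrix with small diagonal can still have norm one. We now show that its
norm can be pushed below one by deleting a set on which $A$ is small. For a
family of matrices $(B_j)$, write $B[S]=\sum_{j\in S}B_j$. We use Bownik's
higher rank version of the Lyapunov theorem of Akemann and Weaver.

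\begin{theorem}[Bownik \cite{Bow}]\label{Lyap}
Let $(B_j)_{j\in E}$ be PSD matrices with $B[E]\preceq I$ and
$\tr B_j\le\epsilon$. For any $t_j\in[0,1]$ there is a set $S\subset E$ with
$\|B[S]-\sum t_jB_j\|\le2\sqrt\epsilon$.
\end{theorem}

Apply this repeatedly with $t_j=1/2$, keeping each time the half of smaller
$\mu$ measure. The errors form a geometric series. So for every
$p\in\{1/2,1/4,\dots\}$ there is a set $S\subset E$ with
\begin{equation}\label{sample}
\|B[S]-pB[E]\|\le4\sqrt\epsilon,\qquad \mu(S)\le p\,\mu(E).
\end{equation}

\begin{proposition}\label{delete}
For every $\delta\in(0,1)$ there are $\epsilon_1,\gamma\in(0,1)$ with the
following property. Let $A\in M_n(\C)$ be a zero diagonal contraction, and
let $\mu$ be a probability measure on $[n]$. Let $B_1,\dots,B_n$ be PSD
matrices with $\sum B_j\preceq I$ and $\tr B_j\le\epsilon_1$. Then there is a
set $W\subset[n]$ such that
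\[
\|A(W)\|\le\delta,\qquad\mu(W)\le\delta,\qquad B[W^c]\preceq(1-\gamma)I .
\]
\end{proposition}

\begin{proof}
By the paving theorem \cite{MSS}, there is a partition
$[n]=E_1\amalg\dots\amalg E_m$, with $m$ depending only on $\delta$, such that
$\|A(E_a)\|\le\delta/2$ for all $a$. Choose $p,b,p',\epsilon_1$ in this
order, with $p,p'$ powers of $1/2$ and $0<\epsilon_1\le b$, so that
\[
2m\sqrt{2p}\le\frac\delta2,\qquad 4m\sqrt{2b}\le\frac p8,\qquad
\frac{4m^2p'}b\le\frac18,\qquad 4m\sqrt{2\epsilon_1}\le\frac{pp'}8 .
\]
Put $c_{ij}=|A_{ij}|^2+|A_{ji}|^2$ and $D_i=\frac12\sum_jc_{ij}B_j$. The rows
and columns of $A$ have norm at most one, so $\sum D_i\preceq I$ and
$\tr D_i\le\epsilon_1$.

We choose sets $W_a\subset E_a$ for $a=1,\dots,m$ in turn. At step $a$, let
$\Pi$ be the coordinate projection onto $U=W_1\cup\dots\cup W_{a-1}$, and set
\[
Y_j=\Pi Ae_je_j^*A^*\Pi\ \oplus\ \Pi A^*e_je_j^*A\Pi,\qquad
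F_a=\{j\in E_a:\tr Y_j\le b\}.
\]
Then $\sum Y_j\preceq I$ and $\tr Y_j=\sum_{i\in U}c_{ij}$. Apply
\eqref{sample} at rate $p$ to $(B_j\oplus Y_j)_{j\in F_a}$. On the resulting
set, apply it again at rate $p'$ to $(B_j\oplus D_j)$. We obtain $W_a$ with
$\mu(W_a)\le p\,\mu(E_a)$ and
\begin{equation}\label{Wa}
\|Y[W_a]\|\le2p,\qquad\|D[W_a]\|\le2p',\qquad
B[W_a]\succeq pp'\Big(B[F_a]-\frac I{4m}\Big).
\end{equation}

Let $W=\bigcup W_a$. Then $\mu(W)\le p\le\delta$. By the first bound in
\eqref{Wa}, the two blocks of $A$ joining $W_a$ to $U$ have norm at most
$\sqrt{2p}$. Hence $\|A(W)\|\le\delta/2+2m\sqrt{2p}\le\delta$. By the second
bound, at step $a$ we have
\[
B[E_a\setminus F_a]\preceq\frac1b\sum_j(\tr Y_j)B_j=\frac2b\,D[U]
\preceq\frac{4mp'}b\,I\preceq\frac I{8m}.
\]
Let $B=\sum B_j$. Summing the third bound over $a$ now gives
$B[W]\succeq pp'(B-\frac38I)$. Therefore
\[
B[W^c]\preceq(1-pp')B+\tfrac38pp'I\preceq\big(1-\tfrac58pp'\big)I .\qedhere
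\]
\end{proof}

We can now prove the two paving theorems. In both we may assume that
$\delta<1$ and that $A$ is unitary. Indeed, $A$ is a principal submatrix of
the zero diagonal unitary
\[
\begin{pmatrix}A&(I-AA^*)^{1/2}\\ (I-A^*A)^{1/2}&-A^*\end{pmatrix},
\]
which is Hermitian if $A$ is, and we extend $\mu$ by zero. Let
$\epsilon_1,\gamma$ be given by Proposition \ref{delete}. For a PSD matrix
$G$, write $G\langle j\rangle=G^{1/2}e_je_j^*G^{1/2}$. Then
\[
\tr G\langle j\rangle=G_{jj},\qquad
\Big\|\sum_{j\in S}G\langle j\rangle\Big\|=\|G(S)\| .
\]

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{link} to $P=(I+A)/2$, with $\epsilon=\epsilon_1/2$. The
$n\times n$ matrices
\[
G=\bigoplus_k\,(I-P^{w^k})(T_k),\qquad G'=\bigoplus_kP^{w^{k+1}}(T_k)
\]
are PSD contractions with diagonal entries at most $\epsilon$. Apply
Proposition \ref{delete} to $B_j=G\langle j\rangle\oplus G'\langle j\rangle$,
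and put $X_k=T_k\setminus W$. Then
\[
P^{w^k}(X_k)\succeq\gamma I,\qquad P^{w^{k+1}}(X_k)\preceq(1-\gamma)I .
\]
By Lemma \ref{basic}(4), the spectrum of $P(X_k)$ lies in
$[\gamma/K,1-\gamma/K]$. Hence $\|A(X_k)\|\le1-2\gamma/K$.
\end{proof}

For complex matrices, we spend one block on making the problem one-sided.

\begin{proof}[Proof of Theorem \ref{complex}]
For $X\subset[n]$, let $\hat X=X\cup(n+X)$, and let $J_i=\{i,n+i\}$. Put
\[
P=\frac12\begin{pmatrix}I&A\\A^*&I\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\]
Then $P$ is a projection, $P(J_i)=I/2$ and $I-P=\Sigma P\Sigma$. Moreover,
$\|P(\hat X)\|=(1+\|A(X)\|)/2$ for nonempty $X$.

Let $\epsilon=\epsilon_1\eta_0/2$ and $K=1+\epsilon^{-3}$. Given
$T\subset[n]$, let $w$ be $1$ on $\hat T$ and $K$ elsewhere. Choose $T$ to
maximize $\epsilon^{-2|T|}\det L_w$. We compare $T$ with the sets that differ
from it in one index, using Lemma \ref{basic}(2).
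\begin{itemize}
\item For $i\in T$ we get $\det(I+(K-1)P^w(J_i))\le\epsilon^{-2}$. So
$\tr P^w(J_i)\le\epsilon$.
\item For $i\notin T$ we get $\det(I-(1-1/K)P^w(J_i))\le\epsilon^2$. So
$I-P^w(J_i)$ has an eigenvalue at most $\epsilon$.
\end{itemize}
Let $R=P^{1/w}=\Sigma(I-P^w)\Sigma$, and let $i\notin T$. Since $1/w$ is
smallest on $J_i$, Lemma \ref{basic}(3) gives $R(J_i)\preceq I/2$. Thus
$\C^{J_i}$ has an orthonormal basis $f_i,g_i$ with
\[
f_i^*Rf_i\le\tfrac12,\qquad g_i^*Rg_i=\|Rg_i\|^2\le\epsilon .
\]

Apply Proposition \ref{oneside} to $(f_i^*Rf_j)_{i,j\notin T}$, obtaining
$T^c=T_1\amalg T_2\amalg T_3$. In the basis consisting of the $f_i$ followed
by the $g_i$,
\[
R(\hat T_k)=\begin{pmatrix}R_k&C_k\\C_k^*&R_k'\end{pmatrix},\qquad
\|R_k\|\le1-\eta_0 .
\]
Let $G_k=R_k'+C_k^*(I-R_k)^{-1}C_k$. This is a PSD contraction, because
$I-G_k$ is a Schur complement of $I-R(\hat T_k)$. Its diagonal entries are at
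most $\epsilon+\epsilon/\eta_0\le\epsilon_1$. Take
$B_j=G_k\langle j\rangle$ for $j\in T_k$, and
$B_j=P^w\langle j\rangle+P^w\langle n+j\rangle$ for $j\in T$, with the four
families acting on mutually orthogonal spaces. Let $W$ be given by
Proposition \ref{delete}. Put $X_k=T_k\setminus W$ for $k\le3$, and
$X_4=T\setminus W$.

We have $\|P^w(\hat X_4)\|\le1-\gamma$ and $\|G_k(X_k)\|\le1-\gamma$. For
$k\le3$, let $x=(f,g)\in\C^{\hat T_k}$ be supported on $\hat X_k$, and put
$u=f-(I-R_k)^{-1}C_kg$. Then $\|x\|^2\le3\eta_0^{-2}(\|u\|^2+\|g\|^2)$, and
\[
x^*\big(I-R(\hat T_k)\big)x=u^*(I-R_k)u+g^*(I-G_k)g
\ge\eta_0\|u\|^2+\gamma\|g\|^2\ge\frac{\gamma\eta_0^3}3\|x\|^2 .
\]
Lemma \ref{basic}(4) now gives $\|P(\hat X_k)\|\le1-\gamma\eta_0^3/(3K)$ for
all four blocks. So we may take $\eta=2\gamma\eta_0^3/(3K)$.
\end{proof}

\section{Two blocks are not enough}\label{two}

The example behind Theorem \ref{lower} has many levels, each made of linearly
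dependent triples of functionals. A set that is paved at the bottom of the
spectrum contains no full triple. If its density is close to $1/2$, it must
then contain two members of about half of the triples. We show that this
shrinks the gap at the top of the spectrum by a constant factor per level.

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that $\delta\le1/3$ and $\eta<1$. Let $\tau=\delta/2$, and
choose $N$ with $e^{-N\delta^2}<\eta/4$. Let $M_0>2N/\delta^2$ be a large
integer.

\emph{The construction.} For $1\le t\le N$, put
$\Omega_t=\{\pm1\}^{M_{t-1}}$ and $M_t=M_{t-1}+2|\Omega_t|$. Define the
isometry
\[
J_t:\C^{M_{t-1}}\to\C^{\Omega_t},\qquad
(J_t\xi)(\sigma)=|\Omega_t|^{-1/2}\sum_m\sigma_m\xi_m .
\]
Write $x_t\in\C^{M_t}$ as
$(y_t,a_t,b_t)\in\C^{M_{t-1}}\oplus\C^{\Omega_t}\oplus\C^{\Omega_t}$. A vector
$x=x_N$ determines $x_{N-1},\dots,x_0$ by the rule
\begin{equation}\label{down}
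x_{t-1}=\sqrt{1-\tau}\;y_t+\sqrt{3\tau}\;J_t^*b_t .
\end{equation}
Give $\C^{M_N}$ the Hilbert space structure with squared norm
\[
E(x)=\|x_N\|^2+\sum_{t=1}^N\big(5\|a_t\|^2+2\|b_t\|^2\big).
\]
Our indices are the triples $i=(t,\sigma,\omega)$ with $\sigma\in\Omega_t$ and
$\omega^3=1$. The measure $\mu$ gives mass $1/N$ to each level $t$, spread
uniformly over it. Put
\[
\ell_i(x)=\frac{\sqrt5\,a_t(\sigma)+\omega\sqrt2\,b_t(\sigma)}{\sqrt3},
\qquad\text{so that}\qquad \sum_i|\ell_i(x)|^2=E(x)-\|x_N\|^2 .
\]
The Gram matrix $P$ of these functionals with respect to $E$ is therefore a
PSD contraction.

\emph{The diagonal.} By \eqref{down} and Cauchy--Schwarz,
\begin{equation}\label{mono}
\|x_{t-1}\|^2\le\|y_t\|^2+3\|b_t\|^2\le\|x_t\|^2+5\|a_t\|^2+2\|b_t\|^2 .
\end{equation}
It follows that $E(x)\ge\|x_0\|^2$, and that
$E(x)\ge6\|a_t\|^2+3\|b_t\|^2$ for every $t$. Hence
$P_{ii}\le\frac13(\frac56+\frac23)=\frac12$.

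For a lower bound, let $i=(t,\sigma,\omega)$. Take $y_t=0$, and take
$a_t,b_t$ supported at $\sigma$ with $6\|a_t\|^2+3\|b_t\|^2=1$ and
$|\ell_i|^2=1/2$. For $s>t$, set
$x_s=(\sqrt{1-\tau}\,x_{s-1},\,0,\,\sqrt{\tau/3}\,J_sx_{s-1})$. This is
consistent with \eqref{down}, and it gives equality in \eqref{mono}. Thus
$E(x)$ equals $1$ plus the contribution of the levels below $t$. That
contribution is at most $5\cdot3^NM_02^{-M_0}$, because
$\|x_{t-1}\|^2\le M_{t-1}2^{-M_{t-1}}$ and $\|x_{s-1}\|^2\le3\|x_s\|^2$.

We may therefore choose $M_0$ so large that
$\kappa=\max_i|2P_{ii}-1|\le\eta/4$. The matrix
$A=2(P-\operatorname{diag}P)/(1+\kappa)$ is a zero diagonal Hermitian
contraction, and $\|A-(2P-I)\|\le2\kappa$. So $\|A(S)\|\le1-\eta$ implies
\begin{equation}\label{gap}
\tfrac\eta4I\preceq P(S)\preceq\big(1-\tfrac\eta4\big)I .
\end{equation}

\emph{Large sets.} Suppose that $S$ satisfies \eqref{gap} and that
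$\mu(S)\ge22/45+\delta$. The three functionals with a given $(t,\sigma)$ are
linearly dependent, so $S$ contains at most two of them. Let
$\Gamma_t\subset\Omega_t$ consist of those $\sigma$ for which it contains
exactly two, and let $\omega_t(\sigma)$ label the one it omits. Put
$p_t=|\Gamma_t|/|\Omega_t|$. Then $\mu(S)\le\frac1N\sum(1+p_t)/3$, so
\begin{equation}\label{avg}
\frac1N\sum_tp_t\ge\frac7{15}+3\delta .
\end{equation}

Let $\Pi_t$ be the coordinate projection onto $\Gamma_t$, and let
\[
R_t=(1-\tau)I+\tfrac{15}7\tau\,J_t^*\Pi_tJ_t .
\]
We lift $x_{t-1}$ linearly to $x_t$ by setting $\xi=R_t^{-1}x_{t-1}$ and
\[
y_t=\sqrt{1-\tau}\,\xi,\qquad b_t=\tfrac57\sqrt{3\tau}\,\Pi_tJ_t\xi,\qquad
a_t=-\sqrt{2/5}\;\omega_tb_t ,
\]
where $a_t=0$ off $\Gamma_t$. Then \eqref{down} holds, all the functionals of
level $t$ outside $S$ vanish, and
$\|x_t\|^2=\xi^*R_t\xi=x_{t-1}^*R_t^{-1}x_{t-1}$.

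The matrix $J_t^*\Pi_tJ_t$ has diagonal $p_t$. Its other entries are the
Fourier coefficients of the indicator of $\Gamma_t$ at the characters
$\sigma_m\sigma_{m'}$, each occurring twice. By Bessel's inequality, their
squares add up to at most $2$. So at most $2/\delta^2$ of its eigenvalues lie
below $p_t-\delta$. On a subspace of codimension at most $2/\delta^2$, we
therefore have
\[
\|x_t\|^2\le\frac{\|x_{t-1}\|^2}{1+\tau u_t},\qquad
u_t=\tfrac{15}7(p_t-\delta)-1 .
\]
Since $M_0>2N/\delta^2$, there is an $x_0\ne0$ whose successive lifts satisfy
all $N$ of these inequalities. We have $|u_t|\le2$, and by \eqref{avg} the
average of the $u_t$ is at least $4\delta$. Hence
\[
\sum_t\log(1+\tau u_t)\ge N(4\tau\delta-4\tau^2)=N\delta^2 .
\]
So $\|x_N\|^2\le e^{-N\delta^2}\|x_0\|^2<\frac\eta4E(x)$. As $\ell_i(x)=0$
for $i\notin S$, we get $\sum_{i\in S}|\ell_i(x)|^2>(1-\frac\eta4)E(x)$. This
contradicts \eqref{gap}.

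For the last sentence of the theorem, take $\delta=10^{-3}$.
\end{proof}

\section{Concluding remarks}

All the constants in Sections \ref{rescale} and \ref{thin} depend
polynomially on one another. So $\eta$ in Theorems \ref{main} and
\ref{complex} can be taken to be a fixed power of $\delta/2$ for $\delta<1$.
We have made no attempt to optimize the exponent.

The set $W$ enters at one point only. After Theorem \ref{link}, the vectors
that could spoil the paving of $T_k$ lie close to spectral subspaces of
matrices with very small diagonal. Deleting a sparse set destroys these
vectors. To return the deleted indices to the three blocks, one would need
room for them in a block other than their own, and Proposition \ref{oneside}
gives no information about that.

\begin{question}
Does Theorem \ref{main} hold with $W=\emptyset$?
\end{question}

It would be enough to make $\eta$ independent of $\delta$. To see this, take
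$\mu$ uniform and $\delta<1/n$. We also do not know whether three blocks
suffice in Theorem \ref{complex}.

\end{document}
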